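\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[hidelinks]{hyperref}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bP}{\mathbf{\Phi}}
\newcommand{\bv}{\boldsymbol{\varphi}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\csch}{csch}

\begin{document}

\title{Interacting No-Boundary State for Klein Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scattering data in $(2,2)$ signature Klein space are encoded in a Poincar\'e-invariant state $|\C\rangle$ on null infinity $\J$. For a free massless scalar, this state is known to maximally entangle the two halves $\J_\pm$ of $\J$. We construct $|\C\rangle$ for a self-interacting scalar as a perturbative series whose momentum-space components are the Kleinian Feynman amplitudes. Maximal entanglement survives at tree level for any number of particles. At one loop the reduced density matrix is an inverse functional determinant, whose leading term we evaluate in closed form at generic momenta. This term is finite and nonzero, and it does not conserve momentum. A no-go theorem follows. If the first nonvanishing tree amplitude is rational and has four or more legs, then no choice of counterterms, $i\epsilon$ prescription or higher amplitudes makes $|\C\rangle$ both translation invariant and maximally entangled.
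\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Split signature has become a standard setting for the study of massless scattering. It admits real three-point kinematics and real twistors \cite{Witten,BCFW,Mason}, and it provides celestial holography with a foliation of flat space by AdS$_3/\mathbb{Z}$ slices \cite{Atanasov,Leaf}. Null infinity $\J$ of $(2,2)$ signature Klein space is connected, so the scattering data form a vector rather than a matrix \cite{Atanasov}.

Melton, Sharma, Strominger and Wang \cite{MSSW} constructed this vector for a free massless scalar. The light cone of the origin cuts $\J$ along a torus $\T_0$ into halves $\J_\pm$, each with its own Hilbert space. Their no-boundary state, which we call $|\C_0\rangle$, is Poincar\'e invariant and maximally entangles the halves. Equivalently, the `clock matrix' from $\J_-$ to $\J_+$ is unitary. This underlies the dictionary of \cite{MSW}, in which the Kleinian $\mathcal S$-matrix is an infinite-temperature thermofield double of two wedge CFTs.

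Both constructions are for free fields, and \cite{MSSW} ends by asking whether the entanglement remains maximal in an interacting theory. Kleinian field theory has also been approached through light-cone ordered diagrams and their cutting identities \cite{SS}, through an LSZ formula based on evolution in the temporal radius \cite{CHM}, and through reduction of the action to hyperbolic slices \cite{Melton}. These works do not compute the entanglement between $\J_\pm$, and to our knowledge the question has remained open.

In this paper we settle it in perturbation theory for massless scalars without a cubic amplitude. We construct the interacting state $|\C\rangle$ and relate it explicitly to the Kleinian Feynman amplitudes. For a potential $V$, the Weyl symbol $\rho$ of the reduced density matrix $\tr_+|\C\rangle\langle\C|$ obeys
\begin{equation}\label{intro}
\log\rho=-\Tr\log\big(1-G_RV''(\Phi)\big)+O(\hbar)\,.
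\end{equation}
Here $\Phi$ is the classical solution with given data on $\J_-$, and $G_R$ is a Green function which sends no radiation through $\J_-$. There is no term of order $1/\hbar$, so the entanglement is maximal at tree level. We then show that the one-loop term is nonzero and that no translation-invariant modification of the loop corrections can cancel it.

The reason is as follows. In Minkowski space, the two-particle cut in $\mathcal S\mathcal S^\dagger$ conserves momentum and cancels against the imaginary part of the one-loop amplitude. In Klein space, the cut lines carry the commutator function of $\J_-$, which depends on the position of $\T_0$. The cut then has support at nonzero total momentum, where no amplitude is available to cancel it.

Several of our tools have Minkowskian precedents. These are the path integral with asymptotic boundary data \cite{AFS,KKMM} and the description of the $\mathcal S$-matrix by its Weyl symbol \cite{Stoyanovsky,Kim}. The semiclassical Weyl calculus is reviewed in \cite{Ozorio}. Our conclusion resembles the loss of unitarity for interacting fields on Lorentzian spacetimes with closed timelike curves \cite{FPS,Boulware,Politzer}. Here translation symmetry makes the loss independent of the choice of Feynman rules.

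Section 2 reviews the free theory, and Section 3 computes the commutator function. Section 4 constructs $|\C\rangle$, and Section 5 derives \eqref{intro}. The loop-level statements in these two sections are identities among diagrams, whose renormalization we do not discuss. Section 6 evaluates the two-particle cut, and Section 7 proves the no-go theorem. These last two results involve no divergent integrals.

\section{Review of the free field}

In this section we restate the results of \cite{MSSW} that we need, using radiation data on $\J$.

The metric is $\mathrm{diag}(-1,-1,1,1)$. We write
\begin{equation}
X^0+iX^1=(r+u)e^{i\theta}\,,\qquad X^2+iX^3=re^{i\psi}\,,
\end{equation}
and reach $\J$ by taking $r\to\infty$ at fixed $u$ and $\sigma=(\theta,\psi)$. In this limit $X\approx r\hat p(\sigma)$, where $\hat p=(\cos\theta,\sin\theta,\cos\psi,\sin\psi)$, and $X^2\approx-2ru$. Hence $\J_\pm$ are the regions $\pm u>0$. The antipode $\sigma+\pi=(\theta+\pi,\psi+\pi)$ obeys $\hat p(\sigma+\pi)=-\hat p(\sigma)$. A translation by $b$ acts as $u\to u-\hat p\cdot b$, and so moves $\T_0$.

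The radiation data $f$ and news $N$ of a field are defined by $\Phi\approx f(u,\sigma)/r$ and $N=\partial_uf$. A real free field has the expansion
\begin{equation}\label{free}
\varphi(X)=\int\rd\mu(p)\,\alpha(p)\,e^{ip\cdot X}\,,\qquad
\rd\mu(p)=\frac{\rd^4p\,\delta(p^2)}{(2\pi)^3}=\frac{\omega\,\rd\omega\,\rd^2\sigma}{16\pi^3}\,,
\end{equation}
where $p=\omega\hat p$ with $\omega>0$, and $\alpha(-p)=\alpha(p)^*$. At large $r$ the angular integral has four stationary points. The two at $\sigma$ and $\sigma+\pi$ have Hessians of signature zero and contribute $2\pi e^{\mp i\omega u}/\omega r$. The other two oscillate as $e^{\pm2i\omega r}$ and drop out of the $\omega$ integral. Therefore
\begin{equation}\label{data}
f(u,\sigma)=\frac1{8\pi^2}\int_{-\infty}^\infty\rd\omega\,\alpha(\omega\hat p)\,e^{-i\omega u}=f(-u,\sigma+\pi)\,.
\end{equation}
Free data are thus even under the reflection $(u,\sigma)\to(-u,\sigma+\pi)$. A rigorous treatment of such asymptotics is given in \cite{Demchenko}.

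The symplectic product on $\J_\pm$ is $\int_{\J_\pm}(f_1\partial_uf_2-f_2\partial_uf_1)$, with measure $\rd u\,\rd^2\sigma$. To compare conventions, take the conformal primary $\int_0^\infty\rd\omega\,\omega^{i\lambda}e^{i\omega\hat p(\hat\sigma)\cdot X}$. By \eqref{data}, its data on $\J_-$ are
\begin{equation}
f^\lambda=2\pi\Gamma(i\lambda)|u|^{-i\lambda}\left[e^{-\pi\lambda/2}\delta^2(\sigma-\hat\sigma)+e^{\pi\lambda/2}\delta^2(\sigma-\hat\sigma+\pi)\right].
\end{equation}
The product of two of these is
\begin{equation}
-32\pi^4i\,\delta(\lambda_1+\lambda_2)\left[\coth\pi\lambda_1\,\delta^2(\hat\sigma_{12}+\pi)+\csch\pi\lambda_1\,\delta^2(\hat\sigma_{12})\right],
\end{equation}
which agrees in sign and normalization with eq.~(13) of \cite{MSSW}.

The mode operators of \cite{MSSW} are the Mellin transforms $2\int_{\J_\pm}f^\lambda N$. Their algebra states that operators on opposite halves commute, while
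\begin{equation}\label{ccr}
\Big[\int_{\J_\pm}hN\,,\int_{\J_\pm}gN\Big]=\frac{i\hbar}4\int_{\J_\pm}(h\,\partial_ug-g\,\partial_uh)\,.
\end{equation}
We keep $\hbar$ to count loops.\footnote{Test functions which do not vanish on $\T_0$ are understood to be multiplied by a common even profile $\chi(u)$ that vanishes near $u=0$. This only inserts $\chi^2$ on the right side of \eqref{ccr}, so the commutators have a profile-independent limit as $\chi\to1$. We work with the limiting algebra.} The free no-boundary state is Poincar\'e invariant and obeys
\begin{equation}\label{C0}
\big(N(u,\sigma)+N(-u,\sigma+\pi)\big)|\C_0\rangle=0\,,\qquad \tr_+|\C_0\rangle\langle\C_0|=\mathbf 1\,.
\end{equation}
These are eqs.~(36) and (49) of \cite{MSSW}. The first is the quantum version of \eqref{data}. We use no other properties of $|\C_0\rangle$.

\section{Commutator function}

In this section we rebuild a free bulk field from each half of $\J$ and compute its commutator.

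For $p=\omega\hat p(\sigma)$ with $\omega>0$, define
\begin{equation}
a(p)=\frac{4\pi i}{\omega}\int_{-\infty}^\infty\rd u\,e^{i\omega u}N(u,\sigma)\,.
\end{equation}
By \eqref{ccr}, $[a(p),a^\dagger(p')]$ is $\hbar$ times the delta function for the measure $\rd\mu$. By \eqref{C0}, $a(p)-a^\dagger(-p)$ annihilates $|\C_0\rangle$. We also introduce
\begin{equation}\label{h}
h_X(u,\sigma)=\frac1{u+\hat p\cdot X}=\frac1{2i}\int_{-\infty}^\infty\rd\omega\,\sgn(\omega)\,e^{i\omega(u+\hat p\cdot X)}\,,
\end{equation}
which is odd under the reflection. Poles written without an $i\epsilon$ are principal values. Combining the last two equations gives the operator
\begin{equation}\label{mean}
\bv(X)\equiv-\frac1{4\pi^2}\int_\J h_XN=\frac12\int\rd\mu(p)\,\big(a(p)+a^\dagger(-p)\big)e^{ip\cdot X}\,.
\end{equation}
It depends only on the even part of $f$ and transforms as a scalar under the full Poincar\'e group.

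On the classical data \eqref{data} we have $a(p)=a^\dagger(-p)=\alpha(p)$, so \eqref{mean} returns the solution \eqref{free}. The two halves of $\J$ then contribute equally. The free fields with news $N$ on $\J_\pm$ are therefore
\begin{equation}\label{halves}
\bP_\pm(X)=-\frac1{2\pi^2}\int_{\J_\pm}h_XN\,,
\end{equation}
and they satisfy
\begin{equation}\label{match}
\bv=\tfrac12(\bP_++\bP_-)\,,\qquad(\bP_+-\bP_-)|\C_0\rangle=0\,.
\end{equation}

The reflection exchanges $\J_\pm$ and reverses $\partial_u$. Hence \eqref{ccr} gives
\begin{equation}
[\bP_\pm(X),\bP_\pm(Y)]=\mp i\hbar\,\Pi(X,Y)\,,\qquad[\bv(X),\bv(Y)]=0\,,
\end{equation}
where
\begin{equation}\label{Pidef}
\begin{split}
\Pi(X,Y)&=\frac1{16\pi^4}\int_{\J_-}(h_X\partial_uh_Y-h_Y\partial_uh_X)\\
&=-\frac1{32\pi^4}\int_{\J}\sgn(u)\,(h_X\partial_uh_Y-h_Y\partial_uh_X)\,.
\end{split}
\end{equation}
Inserting \eqref{h} and using $\int\rd u\,\sgn(u)e^{i\kappa u}=2i/\kappa$, we find
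\begin{equation}\label{Pi}
\Pi(X,Y)=\frac1{64\pi^4}\int\rd^2\sigma\int_{\mathbb R^2}\rd\omega\,\rd\omega'\,\sgn(\omega\omega')\,\frac{\omega-\omega'}{\omega+\omega'}\,e^{i\omega\hat p\cdot X+i\omega'\hat p\cdot Y}\,.
\end{equation}
The momenta at the two ends of $\Pi$ are null and collinear, but they need not sum to zero. This failure of translation invariance is unavoidable. The map $X\to-X$ lies in the connected Lorentz group of Klein space, so a Poincar\'e-invariant kernel is symmetric and cannot be a nonzero commutator.

\section{Interacting state $|\C\rangle$ on $\J$}

In this section we describe the general perturbative state on $\J$, and then identify the one prepared by the bulk path integral.

By \eqref{match}, any polynomial in $\bP_\pm$ acting on $|\C_0\rangle$ reduces to a polynomial in the commuting operators $\bv$. Every perturbative state therefore has the form
\begin{equation}\label{state}
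|\C\rangle=U[\bv]\,|\C_0\rangle\,,
\end{equation}
where $U$ is a formal power series on the space of free solutions. Writing $\bv(j)=\int\rd^4X\,j\bv$, we have
\begin{equation}
e^{i\bv(j)}|\C_0\rangle=e^{i\bP_-(j)/2}\,e^{i\bP_+(j)/2}|\C_0\rangle=e^{i\bP_-(j)}|\C_0\rangle\,.
\end{equation}
Expanding in $j$ shows that
\begin{equation}\label{weyl}
|\C\rangle=\hat U|\C_0\rangle\,,
\end{equation}
where $\hat U$ is the symmetrically ordered operator $U[\bP_-]$. In other words, $U$ is the Weyl symbol of the operator on $\J_-$ by which the clock matrix differs from the free one. In particular the state determines $U$. Since $\bv$ is covariant and $|\C_0\rangle$ is invariant, $|\C\rangle$ is Poincar\'e invariant precisely when $U$ is.

Now take the action $S=-\int\rd^4X\,\big(\frac12(\partial\Phi)^2+V(\Phi)\big)$, with $V$ real and of at least quartic order. The principal value Green function
\begin{equation}
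G(X-Y)=-\int\frac{\rd^4p}{(2\pi)^4}\frac{e^{ip\cdot(X-Y)}}{p^2}=\frac1{4\pi^2(X-Y)^2}
\end{equation}
obeys $\Box G=\delta^4$. Its radiation data in $X$ are $-h_Y/8\pi^2$, which are odd. The regular solution of $\Box\Phi=V'(\Phi)$ with the same even data as a free field $\varphi$ therefore satisfies
\begin{equation}\label{classical}
\Phi=\varphi+GV'(\Phi)\,,
\end{equation}
where convolution is implied. Its odd data are fixed by
\begin{equation}\label{nb}
N(u,\sigma)+N(-u,\sigma+\pi)=-\frac1{4\pi^2}\int\rd^4Y\,\partial_uh_Y\,V'(\Phi(Y))\,.
\end{equation}
This is the interacting no-boundary condition.

The corresponding state is given by the path integral with weight $e^{iS/\hbar}$ over fields with fixed even data,\footnote{This is the weight appropriate to the commutators \eqref{ccr}. Continuation from Minkowski space puts a further factor of $i$ in $\rd^4X$, and so changes the amplitudes by phases that depend on the loop order. The theorem of Section 7 covers both choices.}
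\begin{equation}\label{U}
U[\varphi]=\Big\langle e^{-\frac i\hbar\int\rd^4X\,V(\varphi+\xi)}\Big\rangle\,,\qquad\langle\xi(X)\xi(Y)\rangle=i\hbar\,G(X-Y)\,,
\end{equation}
with $\xi$ Gaussian. To check this, note that \eqref{ccr} implies
\begin{equation}
[N(u,\sigma)+N(-u,\sigma+\pi),\bv(Y)]=-\frac{i\hbar}{4\pi^2}\,\partial_uh_Y\,.
\end{equation}
The left side of \eqref{nb} thus acts on \eqref{state} as the right side does, with $V'$ replaced by $i\hbar\,\delta/\delta\varphi$ acting on $U$. This derivative inserts $V'(\varphi+\xi)$ in \eqref{U}, so \eqref{nb} holds as a Schwinger--Dyson equation. Poincar\'e invariance of \eqref{U} is manifest.

To find the components of $|\C\rangle$, write $\bv=A+B$ with
\begin{equation}
A=\int\rd\mu(p)\,a^\dagger(-p)\,e^{ip\cdot X}\,,\qquad B=\frac12\int\rd\mu(p)\,\big(a(p)-a^\dagger(-p)\big)e^{ip\cdot X}\,.
\end{equation}
We have $B|\C_0\rangle=0$, and the only nonzero commutator is
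\begin{equation}
[B(X),A(Y)]=\hbar\int\frac{\rd^4p}{(2\pi)^4}\,\pi\delta(p^2)\,e^{ip\cdot(X-Y)}\,.
\end{equation}
By Wick's theorem, moving every $B$ to the right adds this kernel to the propagator in \eqref{U}. The sum is $-i\hbar/(p^2-i\epsilon)$. Hence
\begin{equation}\label{feynman}
|\C\rangle=U_F[A]\,|\C_0\rangle\,,
\end{equation}
where $U_F$ is \eqref{U} evaluated with the Feynman propagator. The coefficients of the creation operators $a^\dagger$ in $\log U_F[A]$ are the connected Kleinian Feynman amplitudes. The symbol $U$ is the same sum of diagrams with principal value propagators.

\section{Reduced density matrix}

In this section we trace out $\J_+$ through one loop, to all orders in the field.

By \eqref{C0} and \eqref{weyl}, $\tr_+|\C\rangle\langle\C|=\hat U\hat U^\dagger$. The Weyl symbol $\rho$ of this operator is the Moyal product of $U$ with $U^*$. It is a functional of a free solution $\Phi_-$, and can be written as the formal Gaussian average
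\begin{equation}\label{moyal}
\begin{gathered}
\rho[\Phi_-]=\big\langle U[\Phi_-+\zeta_1]\,U^*[\Phi_-+\zeta_2]\big\rangle\,,\\
\langle\zeta_a\zeta_b\rangle=\hbar\,\Gamma_{ab}\,,\qquad\Gamma=\frac i2\begin{pmatrix}0&\Pi\\-\Pi&0\end{pmatrix}.
\end{gathered}
\end{equation}
Maximal entanglement means that $\rho$ is independent of $\Phi_-$. Set
\begin{equation}\label{W}
U=e^{iW/\hbar}\,,\qquad W=W_0+\hbar W_1+\cdots\,.
\end{equation}
Then $\log\rho$ is the sum of connected graphs with vertices $iW/\hbar$ and $-iW^*/\hbar$. Each line carries $i\hbar\Pi/2$ and joins vertices of opposite type.

Suppose $W_0$ is real, as it is for \eqref{U}. We apply the standard expansion
\begin{equation}
\log\big\langle e^{E(\zeta)/\hbar}\big\rangle=\frac1\hbar\Big(E-\frac12E'\Gamma E'\Big)-\frac12\Tr\log(1-\Gamma E'')+O(\hbar)\,,
\end{equation}
whose right side is evaluated at $\zeta=\Gamma E'(\zeta)$, to $E=iW_0[\Phi_-+\zeta_1]-iW_0[\Phi_-+\zeta_2]$. The saddle equations are
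\begin{equation}
\zeta_1=\tfrac12\Pi W_0'[\Phi_-+\zeta_2]\,,\qquad\zeta_2=\tfrac12\Pi W_0'[\Phi_-+\zeta_1]\,.
\end{equation}
They have a unique iterative solution and are symmetric under $\zeta_1\leftrightarrow\zeta_2$. Hence $\zeta_1=\zeta_2$ and $E=0$. Also $E'\Gamma E'\propto W_0'\Pi W_0'=0$, because $\Pi$ is antisymmetric. All tree graphs in $\log\rho$ therefore cancel, and the entanglement is maximal at tree level.

What remains is
\begin{equation}\label{oneloop}
\log\rho=-2\,\mathrm{Im}\,W_1[\varphi]-\frac12\Tr\log\Big(1-\frac14\big(\Pi W_0''[\varphi]\big)^2\Big)+O(\hbar)\,,
\end{equation}
where $\varphi=\Phi_-+\frac12\Pi W_0'[\varphi]$. Traces of odd powers of $\Pi W_0''$ vanish by transposition, so the second term also equals $-\Tr\log(1-\frac12\Pi W_0'')$.

For the state \eqref{U}, with $\Phi$ given by \eqref{classical}, we have
\begin{equation}
W_0'=-V'(\Phi)\,,\quad W_0''=-V''(1-GV'')^{-1}\,,\quad iW_1=-\tfrac12\Tr\log(1-GV'')\,.
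\end{equation}
Define
\begin{equation}
G_R=G-\tfrac12\Pi\,.
\end{equation}
Comparing \eqref{Pidef} with \eqref{halves}, the news of $\Pi(\,\cdot\,,Y)$ at $u<0$ is $-\partial_uh_Y/4\pi^2$, which is twice that of $G$. Thus $G_R$ is a Green function with no news on $\J_-$. Since
\begin{equation}
1-\tfrac12\Pi W_0''=(1-G_RV'')(1-GV'')^{-1}\,,
\end{equation}
the terms in \eqref{oneloop} combine to give
\begin{equation}\label{det}
\log\rho=-\Tr\log\big(1-G_RV''(\Phi)\big)+O(\hbar)\,,\qquad\Phi=\Phi_-+G_RV'(\Phi)\,.
\end{equation}
This is \eqref{intro}. In Minkowski space $G_R$ would be the retarded propagator, which cannot form closed loops, and the determinant would be trivial.

\section{Two-particle cut}

In this section we evaluate the leading one-loop term in $\log\rho$. For later use we do so for any translation-invariant $W$, meaning that all its kernels are supported at zero total momentum.

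Let $W_0$ begin at degree $n\ge4$,
\begin{equation}\label{M}
W_0=\frac1{n!}\int\prod_{i=1}^n\rd\mu(p_i)\,\alpha(p_i)\;(2\pi)^4\delta^4\Big(\sum_ip_i\Big)M(p_1,\dots,p_n)+O(\alpha^{n+1})\,,
\end{equation}
where $M$ is symmetric, rational, and real in the sense that $M(-p)=M(p)^*$. Put $m=n-2$. Write the part of $\log\rho$ of order $\hbar^0$ and degree $2m$ as
\begin{equation}
\frac1{(2m)!}\int\prod_{i=1}^{2m}\rd\mu(p_i)\,\alpha(p_i)\;R(p_1,\dots,p_{2m})\,,
\end{equation}
where $\alpha$ now denotes the modes of $\Phi_-$. For each division of the labels into two sets $S$ and $\bar S$ of size $m$, define
\begin{equation}
P=\sum_{i\in S}p_i\,,\qquad Q=\sum_{i\in\bar S}p_i\,,\qquad D=(P\cdot Q)^2-P^2Q^2\,.
\end{equation}
We call the momenta generic if no sum of two or more of them has zero square, no $D$ vanishes, and the amplitudes below are away from their poles. In particular, generic momenta are not conserved.

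We will show that at generic momenta
\begin{equation}\label{R}
\begin{split}
R&=-\frac18\sum_{\{S,\bar S\}}\Theta(D)\,\sgn(P^2Q^2)\,F_S\,,\\
F_S&=\frac{(P-Q)^2}{(P+Q)^2\,D}\;M(p_S,k_1,k_2)\,M(p_{\bar S},k_1',k_2')\,,
\end{split}
\end{equation}
where the sum is over unordered divisions and
\begin{equation}\label{k}
k_{1,2}=-\frac P2\pm\frac{P^2Q-(P\cdot Q)P}{2\sqrt D}\,,\qquad
k'_{1,2}=-\frac Q2\mp\frac{Q^2P-(P\cdot Q)Q}{2\sqrt D}\,.
\end{equation}

The connected graphs of order $\hbar^0$ are trees with exactly one $W_1$ vertex, and one-loop graphs with only $W_0$ vertices. A lone $W_1$ vertex conserves momentum. Any larger tree has an end vertex of type $W_0$, whose three or more external momenta add up to the null momentum of a $\Pi$ line. Neither contributes at generic momenta. A one-loop graph with $v\geq2$ vertices has at least $vm$ external legs. Only the graph with two $M$ vertices joined by two lines remains. It equals
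\begin{equation}\label{ring}
-\frac18\int\Pi(X,Y)\,\Pi(X',Y')\,W_0''(X,X')\,W_0''(Y,Y')\,,
\end{equation}
with $W_0$ truncated to degree $n$.

Insert \eqref{Pi} for each line, and write $k_a=\omega_a\hat p_a$ and $k_a'=\omega_a'\hat p_a$, where $\hat p_a=\hat p(\sigma_a)$ and $a=1,2$. Each unordered division arises twice, and $(2\pi)^8/(64\pi^4)^2=1/16$. Its contribution to $R$ is therefore
\begin{equation}\label{integral}
\begin{split}
-\frac1{64}\int\prod_{a=1}^2&\Big[\rd^2\sigma_a\,\rd\omega_a\,\rd\omega_a'\,\sgn(\omega_a\omega_a')\,\frac{\omega_a-\omega_a'}{\omega_a+\omega_a'}\Big]\\
&\times\delta^4(P+k_1+k_2)\,\delta^4(Q+k_1'+k_2')\,MM\,,
\end{split}
\end{equation}
with the arguments of the two amplitudes as in \eqref{R}.

The eight delta functions fix all eight integrals. Since $D\ne0$, the vectors $P$ and $Q$ are independent, and $\hat p_1,\hat p_2$ must span the same plane. This plane contains two null lines if $D>0$ and none if $D<0$. In the first case there are eight solutions, from the two orderings of the lines and the signs of the $\hat p_a$. Up to ordering, all of them give the momenta \eqref{k}.

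To find the Jacobian, decompose $\rd P$ and $\rd Q$ along this plane and its orthogonal complement. Variations of the four frequencies lie in the plane and contribute $(\hat p_1\cdot\hat p_2)^2$. Since $\hat p_a\cdot\rd\hat p_a=0$, the part of $\rd\hat p_a$ in the plane is parallel to $\hat p_a$ and hence null. Its orthogonal part $e_a$ thus has norm $-\rd\theta_a^2+\rd\psi_a^2$, so the map $\rd\sigma_a\mapsto e_a$ has unit Jacobian. The orthogonal parts of $-\rd P$ and $-\rd Q$ are $\omega_1e_1+\omega_2e_2$ and $\omega_1'e_1+\omega_2'e_2$. The Jacobian matrix is block triangular, and the magnitude of its determinant is
\begin{equation}
(\hat p_1\cdot\hat p_2)^2\,(\omega_1\omega_2'-\omega_2\omega_1')^2=D\,.
\end{equation}
Finally, on the solutions,
\begin{equation}
\begin{gathered}
P^2=2\omega_1\omega_2\,\hat p_1\cdot\hat p_2\,,\qquad Q^2=2\omega_1'\omega_2'\,\hat p_1\cdot\hat p_2\,,\\
(P\pm Q)^2=2(\omega_1\pm\omega_1')(\omega_2\pm\omega_2')\,\hat p_1\cdot\hat p_2\,.
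\end{gathered}
\end{equation}
The frequency factors in \eqref{integral} thus multiply to $\sgn(P^2Q^2)(P-Q)^2/(P+Q)^2$. Summing over the eight solutions gives \eqref{R}. The internal momenta are fixed and finite, so no regulator is needed.\footnote{Extending $R$ to a distribution on all momenta would require a prescription at nongeneric points such as $D=0$. We do not choose one, since it cannot change $R$ at generic momenta.}

For $V=g\Phi^4/4!$ we have $M=-g$, and
\begin{equation}\label{phi4}
R=-\frac{g^2}{8}\sum_{12|34,\;13|24,\;14|23}\Theta(D)\,\sgn(P^2Q^2)\,\frac{(P-Q)^2}{(P+Q)^2\,D}\,.
\end{equation}
As an example, take the generic momenta $(1,0,1,0)$, $(1,0,0,1)$, $(1,0,-1,0)$ and $(2,0,0,-2)$. Then $(P+Q)^2=-24$, and $P^2Q^2>0$ in every channel. The channels $12|34$ and $14|23$ each have $(P-Q)^2=12$ and $D=73$. The channel $13|24$ has $(P-Q)^2=0$ and $D=4$. Hence $R=g^2/584$, and the no-boundary state of $\Phi^4$ theory is not maximally entangled.

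\section{No-go theorem}

In this section we show that the terms in \eqref{R} can never cancel identically. This gives the following result.

\medskip\noindent
\emph{Let $|\C\rangle=e^{iW[\bv]/\hbar}|\C_0\rangle$ be a translation-invariant state, with $W$ a formal series in $\hbar$ and the field. Suppose that $W_0$ begins at degree $n\ge4$ with a nonzero rational amplitude $M$. Then $|\C\rangle$ is not maximally entangled. If $M$ is not real, $\log\rho$ has a nonzero tree-level term of degree $n$. If $M$ is real, it has a nonzero one-loop term of degree $2n-4$.}
\medskip

Tree amplitudes of local Lagrangians are rational, so this covers derivative couplings as well as potentials. The higher-point and loop terms in $W$ are arbitrary, apart from momentum conservation. They may be complex or nonlocal, and need not be Lorentz invariant.

The first case is immediate. A tree with more than one vertex has more than $n$ legs, so the degree $n$ tree-level part of $\log\rho$ is that of $i(W_0-W_0^*)/\hbar$. It vanishes only for real $M$. For the second case, suppose that \eqref{R} vanishes at all generic momenta. We reach a contradiction in three steps.

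First, each $F_S$ is a rational function of the momenta. Indeed, reversing the sign of $\sqrt D$ in \eqref{k} only exchanges the two internal lines, and $M$ is symmetric. A null momentum in Klein space is a product of two unconstrained real spinors. A rational function of the $p_i$ which vanishes on an open set therefore vanishes identically.

Second, we isolate the term with $S_0=\{1,\dots,m\}$ by using its jump at $P^2=0$. Set
\begin{equation}
p_1=\dots=p_{m-1}=x=(1,0,1,0)\,,\qquad p_m=y=(0,1,0,1)\,.
\end{equation}
Then $P_{S_0}=(m-1)x+y$ is null and nonzero. Every other quantity whose sign appears in \eqref{R} is a nonzero polynomial in the remaining momenta $p_{m+1},\dots,p_{2m}$:
\begin{itemize}
\item The square of a sum containing two or more of them has a nonzero quadratic part.
\item The square of a sum containing exactly one of them, $p_j$, is $z^2+2z\cdot p_j$. Here $z$ is a sum of $m-1$ of the fixed momenta, and so is nonzero.
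\item For the division $\{S_0,\bar S_0\}$ we have $D=(P\cdot Q)^2$ with $P\neq0$.
\item In any other division, both sets contain some of the remaining momenta. If $q$ and $q'$ are their respective sums, the quartic part of $D$ is $(q\cdot q')^2-q^2q'^2$, which is not identically zero.
\end{itemize}
We can thus choose nonzero remaining momenta for which none of these quantities vanishes. Near this configuration their signs are constant, and $D_{S_0}>0$. On the other hand, $P_{S_0}^2=2(m-1)\,x\cdot p_m$ takes both signs as $p_m$ moves on the null cone near $y$. On the two sides we have
\begin{equation}
R=R_0\pm\tfrac18F_{S_0}
\end{equation}
with the same rational function $R_0$. By assumption each expression vanishes on an open set, and hence identically. It follows that $F_{S_0}\equiv0$.

Third, we exhibit a point where $F_{S_0}\ne0$. Choose conserved null momenta $(p_1,\dots,p_m,k_1,k_2)$, with $k_1\cdot k_2\ne0$, at which $M$ is finite and nonzero. Let $\Lambda$ be the boost in the plane of $k_1$ and $k_2$ with $\Lambda k_1=e^\eta k_1$ and $\Lambda k_2=e^{-\eta}k_2$. Set $p_{m+i}=-\Lambda p_i$. Then
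\begin{equation}
k_a'=-\Lambda k_a\,,\qquad P\cdot Q=-P^2\cosh\eta\,,\qquad D=(P^2)^2\sinh^2\eta\,,
\end{equation}
and so
\begin{equation}\label{boost}
F_{S_0}=-\frac{M(p,k)\,M(\Lambda p,\Lambda k)^*}{4(P^2)^2\sinh^4(\eta/2)}\,.
\end{equation}
The numerator tends to $|M(p,k)|^2$ as $\eta\to0$. Thus $F_{S_0}$ is finite and nonzero for small $\eta\ne0$.\footnote{This also shows that the poles of $M$ exclude only a proper algebraic subset of the external momenta, so that generic momenta are dense.} This contradicts the second step and completes the proof.

The same argument applies to any number of real scalars with canonical kinetic terms. Since $\Pi$ is diagonal in flavor, $F_S$ acquires a sum over the flavors of the two internal lines. If $p_{m+i}$ is given the flavor of $p_i$, the numerator of \eqref{boost} tends to a sum of absolute squares.

The theorem does not extend to $n=2$. The functional $W=t\int\rd\mu(p)\,\alpha(p)\alpha(-p)$ is real and Poincar\'e invariant for real $t$. Its tree graphs cancel as in Section 5, and its loop graphs have no external legs. As a formal series in $t$, and up to normalization, it gives a family of invariant maximally entangled states. The free state of \cite{MSSW} is therefore not singled out by these two properties.

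In an interacting theory one can formally restore maximal entanglement by replacing $\hat U$ with $(\hat U\hat U^\dagger)^{-1/2}\hat U$, as was proposed for closed timelike curves in \cite{Anderson}. This leaves $W_0$ unchanged, so by the theorem the resulting state is not translation invariant. For the scalar theories considered here, a translation-invariant state of the two wedge CFTs of \cite{MSW} must depart from the infinite-temperature thermofield double at one loop, by the amount \eqref{R}.

Our argument does not cover theories with a three-point amplitude, for which $P^2=Q^2=0$ lies exactly on the discontinuity of \eqref{R}. The corresponding question for gauge theory and gravity remains open.

\end{document}
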